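# The Coulomb gas representation of the minimal models in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every conformal block of every BPZ minimal model is an integral of Dotsenko–Fateev type with both kinds of screening charges. This holds on every compact Riemann surface, for all fields of the Kac table and all of their descendants. The integrals are taken over explicit compact twisted cycles, directly at the rational value of the coupling, and those attached to a suitable pants decomposition form a basis. The case of the three-punctured sphere settles the problem, recently emphasized by Sussman, of constructing the 3-point coefficients outside the first row and column of the Kac table.

**Contents.** 1. Introduction. 2. Free fields. 3. Removing the mixed poles. 4. Cycles. 5. The 3-point coefficients. 6. Sewing. Appendix A. The $k=l=1$ case.

## 1. Introduction

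Let $p,p'\geq 2$ be coprime integers, and put

$$\alpha_+=\sqrt{p'/p},\quad \alpha_-=-\sqrt{p/p'},\quad \gamma_\pm=\alpha_\pm^2,\quad 2\alpha_0=\alpha_++\alpha_-,\quad \alpha_{r,s}=\tfrac{1-r}{2}\alpha_++\tfrac{1-s}{2}\alpha_- .$$

The minimal model [BPZ84] of central charge $c=1-24\alpha_0^2$ is built from the irreducible Virasoro modules $\mathcal H_{r,s}$ of lowest weight $h_{r,s}=\alpha_{r,s}(\alpha_{r,s}-2\alpha_0)$. Here $(r,s)$ lies in the *Kac table* $1\le r<p$, $1\le s<p'$. The labels $(r,s)$ and $(p-r,p'-s)$ give the same module, and we call them its two *representatives*.

Let $\Sigma$ be a compact connected Riemann surface of genus $g$ with $n\geq1$ marked points $z_\nu$, where $2g-2+n>0$. Each point carries a local coordinate and a Kac label $(r_\nu,s_\nu)$. Write $\Sigma^\circ=\Sigma\setminus\{z_1,\dots,z_n\}$. A *Virasoro block* on modules $W_1,\dots,W_n$ is a functional on $\bigotimes W_\nu$ invariant under the meromorphic vector fields on $\Sigma$ that are regular on $\Sigma^\circ$. We denote by $\mathrm{CB}$ the space of Virasoro blocks on the $\mathcal H_{r_\nu,s_\nu}$. Its elements are the conformal blocks of the minimal model.

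The Coulomb gas formalism predicts that they are integrals over the positions of $k$ screening charges of one kind and $l$ of the other, where

$$2k=\sum_\nu (r_\nu-1)+(g-1)(p-2),\qquad 2l=\sum_\nu (s_\nu-1)+(g-1)(p'-2). \tag{1.1}$$

For primary fields on the sphere, with $\beta_\nu=\alpha_{r_\nu,s_\nu}$, the integrand is a function of the $z_\nu$ times

$$\prod_{i,\nu}(x_i-z_\nu)^{2\alpha_+\beta_\nu}\prod_{j,\nu}(y_j-z_\nu)^{2\alpha_-\beta_\nu}\prod_{i<i'}(x_i-x_{i'})^{2\gamma_+}\prod_{j<j'}(y_j-y_{j'})^{2\gamma_-}\prod_{i,j}(x_i-y_j)^{-2}\,dx\,dy. \tag{1.2}$$

To describe it in general, let $\pi_\beta$ be the Fock module generated by the vector $e^\beta$, and write $\pi_{r,s}=\pi_{\alpha_{r,s}}$. Felder's resolution realizes $\mathcal H_{r,s}$ as a subquotient $Z_{r,s}/B_{r,s}$ of $\pi_{r,s}$. Let $V_\Lambda$ be the vertex algebra of the lattice $\Lambda=\mathbb Z\,p\alpha_+$.

A *Coulomb gas integrand* is a flat family of conformal blocks of $V_\Lambda$, evaluated on $e^{\alpha_+}$ at the $x_i$, on $e^{\alpha_-}$ at the $y_j$, and on a vector $v\in\bigotimes\pi_{r_\nu,s_\nu}$ at the $z_\nu$. These integrands can be written with theta functions and prime forms [FS92], but we will not need such formulas.

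Let $\operatorname{Conf}$ denote unordered configuration space, and set

$$U=\operatorname{Conf}_k(\Sigma^\circ)\times\operatorname{Conf}_l(\Sigma^\circ),\qquad D=\{x_i=y_j\text{ for some }i,j\}.$$

The flat families form a local system $\mathcal M$ on $U\setminus D$, and each local section gives a holomorphic $(k+l)$-form $\omega(v)$ with double poles along $D$. We show in §3 that $\mathcal M$ extends to $U$, and that these poles do not obstruct integration. Thus $\int_\Gamma\omega(v)$ is canonically defined for every compact cycle $\Gamma\in H_{k+l}(U;\mathcal M)$.

**Theorem 1.1.** *Suppose that $k,l\in\mathbb Z$. There are cycles $\Gamma_{\mathtt T}\in H_{k+l}(U;\mathcal M)$, indexed by the labelings $\mathtt T$ of a trivalent graph allowed by the fusion rules, such that the functionals*

$$\bigotimes_\nu Z_{r_\nu,s_\nu}\ni v\longmapsto\int_{\Gamma_{\mathtt T}}\omega(v)$$

*descend to $\bigotimes_\nu\mathcal H_{r_\nu,s_\nu}$ and form a basis of $\mathrm{CB}$. They remain a basis, and are projectively flat, when $(\Sigma,z_1,\dots,z_n)$ is deformed and the cycles are transported.*

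The hypothesis is no restriction. If $\mathrm{CB}\neq0$, then $k,l$ are nonnegative integers for exactly one choice of the representative at $z_1$. Surfaces without marked points are covered by inserting the vacuum.

A correlation function of a minimal model, diagonal or not, is a sesquilinear combination of conformal blocks. So every such function is a finite sum of products of Coulomb gas integrals and their complex conjugates. We also have:

**Corollary 1.1.1.** *In every genus, the projective representation of the mapping class group on $\mathrm{CB}$ is a subquotient of its action on $H_{k+l}(U;\mathcal M)$.*

**Example.** For $g=n=1$ and $(r_1,s_1)=(1,1)$ we have $k=l=0$. The theorem then reduces to the familiar formula for the character of $\mathcal H_{r,s}$ as a difference of two lattice characters.

**Example.** Consider the Ising model, $(p,p')=(3,4)$, in genus two with one vacuum insertion. We must use the representative $(2,3)$, and then $(k,l)=(1,2)$. The ten conformal blocks are triple integrals, and both kinds of screening charge occur.

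The main step is the case of three points on the sphere. Call $(r_1,r_2,r_3)$ *$p$-admissible* if its sum is odd and less than $2p$ and each entry is less than the sum of the other two. Call three Kac labels *admissible* if the $r$'s are $p$-admissible and the $s$'s are $p'$-admissible. We write $\overline W$ for the direct product of the weight spaces of a module $W$.

**Theorem 1.2.** *For admissible labels, put $k=(r_1+r_2-r_3-1)/2$ and $l=(s_1+s_2-s_3-1)/2$. The Dotsenko–Fateev integral over the product of the regularized $k$- and $l$-simplices defines a map $\pi_{r_2,s_2}\otimes\pi_{r_1,s_1}\to\overline\pi_{r_3,s_3}$. This map descends to a nonzero 3-point block*

$$\mathcal H_{r_2,s_2}\otimes\mathcal H_{r_1,s_1}\to\overline{\mathcal H}_{r_3,s_3}.$$

*Every 3-point block of the minimal model is a multiple of one of these.*

The proofs have four steps.

1. We replace the integrand by a smooth closed form on $U$, using a homotopy supported near $D$. After this, the cycles for the two kinds of charge can be chosen and deformed independently (§3).
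2. We construct compact cycles at $\gamma_+=p'/p$, where the usual nonresonance conditions can fail. We then prove a three-term relation among them (§4).
3. This relation gives BRST covariance for arbitrary Fock vectors. To prove nonvanishing, we split each field $(r,s)$ into $(r,1)$ and $(1,s)$ and pull the two kinds of charge apart, which leaves two Selberg integrals (§5).
4. We sew, using an alternating trace for each handle (§6).

### 1.1. Some comments on earlier work

The integrals (1.2) are due to Dotsenko and Fateev [DF84, DF85], who also observed that the residues at $x_i=y_j$ are total derivatives. The BRST complex, the screened vertex operators and the alternating trace on the torus are due to Felder [Fel89]. Felder and Silvotti [FS89, FS92] gave the integral representation on arbitrary surfaces. The plan of §§5–6 is theirs, and the prediction that we prove should be credited to these authors.

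As Sussman explains [Sus24, §1.1], these constructions were rigorous for the fields $(r,1)$ and $(1,s)$, while the mixed integrals were treated formally. He constructed the meromorphic continuation of the mixed 3-point integrals and restricted its poles. Our Proposition 3.1 is a cohomological counterpart of his Proposition 4.4, and his Theorem 1.2 is an essential input to §4.

Twisted cycles for one kind of charge go back to Tsuchiya and Kanie [TK86], under nonresonance conditions. Tsuchiya and Wood [TW15] handle resonance by deforming the coupling; see also [Len21, Nak26]. Completeness and related results for first-row fields on the sphere appear in [FK15, KP20], and differential equations for the first-row integrals are studied in [Iva26]. Proposition 4.2 is the quantum group boundary operator of [FW91, Var95], which we rederive. An integral representation of WZW local systems through factorizable sheaves is developed in [BFS98].

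Our results are chiral. We use the known factorization theorem for rational vertex algebras, and we do not reprove the existence of the full theories [HK07] or recompute their structure constants.

## 2. Free fields

This section collects the published results that we use.

### 2.1. Fock modules

Let $[a_m,a_{m'}]=2m\delta_{m+m',0}$ and $a_0e^\beta=2\beta e^\beta$. The Virasoro algebra acts on $\pi_\beta$ with central charge $c$, and $e^\beta$ has weight $\beta(\beta-2\alpha_0)$. In particular $e^{\alpha_\pm}$ are primary of weight one. The vertex operators satisfy

$$Y(e^\beta,z)e^{\beta'}=z^{2\beta\beta'}\big(1+\beta z\,a_{-1}+O(z^2)\big)e^{\beta+\beta'},\qquad L_{-1}e^\beta=\beta a_{-1}e^\beta. \tag{2.1}$$

Suppose that $1\le m<p$ and $2\alpha_+\beta\equiv(1-m)\gamma_+ \bmod\mathbb Z$. On the torus $|x_i|=1$, the matrix elements of $Y(e^{\alpha_+},x_1)\cdots Y(e^{\alpha_+},x_m)$ on $\pi_\beta$ have a branch equal to $\prod|x_i-x_j|^{2\gamma_+}$ times a symmetric Laurent polynomial. Integrating this branch gives a Virasoro homomorphism $Q^m:\pi_\beta\to\pi_{\beta+m\alpha_+}$. The following facts are in [Fel89] and [IK11].

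**(F1)** For $(r,s)$ in the Kac table,

$$\cdots\to\pi_{2p-r,s}\xrightarrow{Q^{p-r}}\pi_{r,s}\xrightarrow{Q^{r}}\pi_{-r,s}\xrightarrow{Q^{p-r}}\pi_{r-2p,s}\to\cdots$$

is a complex, exact except at $\pi_{r,s}$. Its cohomology there is $Z_{r,s}/B_{r,s}\cong\mathcal H_{r,s}$, generated by $e^{\alpha_{r,s}}$. No composition factor of $B_{r,s}$ belongs to the Kac table.

**(F2)** The contragredient of $\pi_{r,s}$ is $\pi_{p-r,p'-s}$. The transpose of $Q^m$ is a nonzero multiple of $Q^m$. Hence $Z_{p-r,p'-s}$ is the annihilator of $B_{r,s}$.

The simple modules of $V_\Lambda$ are the sums $\bigoplus_{\lambda\in\Lambda}\pi_{\beta+\lambda}$ with $2p\alpha_+\beta\in\mathbb Z$. All of $\alpha_\pm$ and $\alpha_{r,s}$ satisfy this condition. The intertwining operators are the Fock vertex operators, up to signs depending on the summand. No signs are needed if the inserted charge $\beta$ has $2p\alpha_+\beta$ even [DL93].

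### 2.2. Conformal blocks

Both $V_\Lambda$ and $\mathcal H_{1,1}$ are rational and $C_2$-cofinite [Wan93, DLM97]. They are $\mathbb N$-graded with one-dimensional weight zero space; for $V_\Lambda$ this holds because $pp'>|p'-p|$. We can therefore use the following results [FBZ04, NT05, DGT21, DGT24, Gui24].

**(B1)** The spaces of conformal blocks form vector bundles with a projectively flat connection, defined by the Virasoro action. For $\mathcal H_{1,1}$ the blocks are the Virasoro blocks.

**(B2)** Suppose that $\Sigma$ is obtained by sewing marked surfaces along a graph, with small sewing parameters $t$. Label the internal edges by simple modules, choose a block on each piece, and contract along each edge using $t^{L_0}$. The series converges, locally uniformly in the $t$'s and in the marked points, to a projectively flat block. This gives an isomorphism from the direct sum, over labelings, of the tensor products of the spaces of blocks of the pieces.

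**(B3)** A block extends to one with an extra insertion of any vector $u$ of the vertex algebra. The result is meromorphic in the point of insertion, and its expansion at $z_\nu$ is given by $Y(u,\cdot)$ acting on the $\nu$th module. This also holds for the universal Virasoro vertex algebra.

Finally we use Wang's theorem [Wan93]. The simple $\mathcal H_{1,1}$-modules are the $\mathcal H_{r,s}$. The space of 3-point blocks is one-dimensional if some representatives are admissible, and zero otherwise. Admissibility is preserved by changing two representatives, so two of the three may be prescribed. Since $p,p'$ are not both even, the third is then unique.

## 3. Removing the mixed poles

Let $S$ be an open Riemann surface, and let $U$ be any open subset of $\operatorname{Conf}_k(S)\times\operatorname{Conf}_l(S)$. We compute on the finite cover on which the points are numbered. At any point of $U$, the pairs $(i,j)$ with $x_i=y_j$ form a partial matching $M$.

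Let $\omega$ be a holomorphic $(k+l)$-form on $U\setminus D$ with values in a local system on $U$. Adapting a term of [Sus24], we call $\omega$ *DF-symmetric* if near each point

$$\omega=E\prod_{(i,j)\in M}(x_i-y_j)^{-2}\,dx\,dy,\qquad \alpha_-\partial_{x_i}E=\alpha_+\partial_{y_j}E\ \text{ on }\{x_i=y_j\}\ \text{ for }(i,j)\in M, \tag{3.1}$$

with $E$ holomorphic. A change of coordinate multiplies $dx\,dy/(x-y)^2$ by $1+O((x-y)^2)$, so this condition is intrinsic.

**Proposition 3.1.** *A DF-symmetric form determines a functional $\Gamma\mapsto\int_\Gamma\omega$ on the $(k+l)$th homology of $U$ with coefficients in the dual local system. It has the following properties.*

1. *It is the usual integral on cycles in $U\setminus D$.*
2. *It is natural under holomorphic changes of variable in $S$.*
3. *It is continuous under locally uniform convergence on $U\setminus D$, and hence holomorphic in parameters.*
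4. *On a product of cycles lying over disjoint compact subsets of $S$, it is the iterated integral.*

*Proof.* Put $\nabla=(\alpha_-\partial_x-\alpha_+\partial_y)/2\alpha_0$, so that $\nabla(x-y)=1$. Call a smooth $(1,0)$-vector field $\xi$ on $S\times S$ a *regulator* if near the diagonal it is holomorphic and

$$\xi=(x-y)\nabla+O((x-y)^2).$$

This condition does not depend on the coordinate. Regulators exist with support in any neighborhood of the diagonal. Indeed, $S$ has a holomorphic 1-form without zeros, and we can use its primitives as coordinates and cut off $(x-y)\nabla$.

Write $\mathsf L_\xi=d\iota_\xi+\iota_\xi d$. For a single pair, near the diagonal,

$$(1+\mathsf L_\xi)\frac{E\,dx\,dy}{(x-y)^2}=\frac{\nabla E}{x-y}\,dx\,dy+\text{holomorphic}. \tag{3.2}$$

This is holomorphic by (3.1).

Fix a compact subset of $U$, and let $\xi_{ij}$ denote $\xi$ in the variables $(x_i,y_j)$. The $x$'s are uniformly separated near this compact set, and so are the $y$'s. If the support of $\xi$ is close enough to the diagonal, then fields $\xi_{ij}$ sharing an index have disjoint supports there. Fields with no common index involve different variables. So the operators $\mathsf L_{\xi_{ij}}$ commute, and we can define

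$$\omega^\xi=\prod_{i,j}(1+\mathsf L_{\xi_{ij}})\,\omega .$$

Near any point, only the pairs in some matching act. Each removes its own pole by (3.2) and preserves the condition (3.1) for the others. Thus $\omega^\xi$ is smooth and closed. We set $\int_\Gamma\omega=\int_\Gamma\omega^\xi$.

Replace $\xi$ by another regulator $\xi'$ in one factor. The form changes by the differential of

$$\iota_{\xi'_{ij}-\xi_{ij}}\prod_{(i',j')\neq(i,j)}(1+\mathsf L_{\xi_{i'j'}})\,\omega .$$

This primitive is smooth, since $\xi'-\xi$ vanishes to second order on the diagonal. So the integral is independent of $\xi$.

Property 2 follows, and 1 and 4 follow by shrinking the support of $\xi$. For 3, the functions $E$ converge across $D$ by the maximum principle, and $\omega^\xi$ involves only finitely many of their derivatives. ∎

We return to $S=\Sigma^\circ$.

**Proposition 3.2.** *The local system $\mathcal M$ extends to $U$, and the forms $\omega(v)$ are DF-symmetric. For each $\Gamma\in H_{k+l}(U;\mathcal M)$, the functional $v\mapsto\int_\Gamma\omega(v)$ is a Virasoro block on the $\pi_{r_\nu,s_\nu}$. It is projectively flat when $\Gamma$ is transported, with a scalar term independent of $\Gamma$.*

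*Proof.* By (B2), near $x_i=y_j$ the integrand is a block $\phi$ with the vector $Y(e^{\alpha_+},x_i-y_j)e^{\alpha_-}$ inserted at $y_j$. Since $2\alpha_+\alpha_-=-2$, it is single-valued there. By (2.1), on the diagonal,

$$\partial_{x_i}E=\alpha_+\phi(a_{-1}e^{2\alpha_0}),\qquad(\partial_{x_i}+\partial_{y_j})E=2\alpha_0\,\phi(a_{-1}e^{2\alpha_0}).$$

This gives (3.1). Several disjoint pairs are treated simultaneously in the same way.

Consider a family of marked surfaces. Let $\eta$ be a meromorphic vector field on its total space, with poles only at the $z_\nu$, lifting a vector field on the base. Since $e^{\alpha_\pm}$ are primary of weight one, invariance and flatness of the lattice block say that

$$\mathsf L_\eta\,\omega(v)=\omega(\eta\cdot v)+\kappa_\eta\,\omega(v).$$

Here $\eta$ moves all of the $x_i$ and $y_j$, the vector $\eta\cdot v$ is given by the Virasoro action of the vertical parts of $\eta$ at the $z_\nu$, and $\kappa_\eta$ is the usual scalar anomaly.

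The flow of $\eta$ identifies compact parts of nearby fibers holomorphically. By properties 2 and 3, the integral of the left side over $\Gamma$ is the derivative of $\int_\Gamma\omega(v)$ along the base. For vertical $\eta$ this is Virasoro invariance. For general $\eta$ it is the connection equation. ∎

## 4. Cycles

Write $\gamma=\gamma_+=p'/p$. Everything in this section also holds with $\gamma_-$ and $p'$ in place of $\gamma_+$ and $p$.

On $X_N=\operatorname{Conf}_N(\mathbb C\setminus\{0,1\})$, consider the local system spanned by the branches of

$$\prod_j x_j^a(1-x_j)^b\prod_{i<j}(x_i-x_j)^{2\gamma}\,dx_1\cdots dx_N. \tag{4.1}$$

All homology is taken with these coefficients, and $a,b$ are real unless we say otherwise. An integer shift of $a$ or $b$ multiplies (4.1) by a unit, and we use this to identify the local systems. We also consider $X_N^\times=\operatorname{Conf}_N(\mathbb C^\times)$, with $b=0$.

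### 4.1. Existence

**Proposition 4.1.** *Let $N<p$.*

1. *Suppose that $a+j\gamma$ and $b+j\gamma$ are not integers for $0\le j<N$. There is a nonzero class $u_N(a,b)\in H_N(X_N)$ whose periods are the meromorphically continued integrals over the simplex in $[0,1]^N$.*
2. *Suppose that $N\ge1$ and $a\equiv(1-N)\gamma\bmod\mathbb Z$. There is a nonzero class $q_N\in H_N(X_N^\times)$ whose periods are the torus integrals defining $Q^N$.*

*Proof.* Let $(a,b,\gamma)$ vary in $\mathbb C^3$. For generic parameters, the simplex has the standard regularization [TK86, AK11]. This is a compact cycle $u$, meromorphic in the parameters, whose periods are the continued integrals.

The affine variety $X_N$ is homotopy equivalent to a finite complex of dimension $N$. So $u$ is a meromorphic vector in a fixed space of $N$-chains, and every nonzero $N$-cycle is nonzero in homology.

Suppose that $u$ has a pole along some divisor. At a generic point of the divisor, its leading coefficient is a nonzero cycle. By the algebraic de Rham theorem [Del70], this cycle pairs nontrivially with (4.1) times some regular function on $X_N$. Such a function is a symmetric polynomial $F$ divided by $\prod x_j^m(1-x_j)^m\prod(x_i-x_j)^{2m}$. Hence the Selberg-like integral of $F$ with parameters $(a-m,b-m,\gamma-m)$ has a pole along the divisor.

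By [Sus24, Theorem 1.2], the integral of $F$ with parameters $(a,b,\gamma)$ is an entire function times

$$\prod_{j=1}^N\Gamma\big(1+\delta_j+a+(j-1)\gamma\big)\,\Gamma\big(1+\delta_j'+b+(j-1)\gamma\big)\,\Gamma(1+j\gamma),$$

for some integers $\delta_j,\delta_j'$. So the divisor does not pass through the point in part 1, and $u$ is holomorphic there. It is nonzero, because shifting $a,b$ by large integers gives a convergent positive period.

For part 2, let $\gamma$ vary, with $a=(1-N)\gamma$. The same argument reduces us to the torus integrals of symmetric Laurent polynomials against $\prod|x_i-x_j|^{2\gamma'}$, where $\gamma'=\gamma-m$. Expand in Jack polynomials [Mac95, VI.10]. Each integral is then a multiple of Dyson's integral $\Gamma(1+N\gamma')/\Gamma(1+\gamma')^N$, with a coefficient rational in $\gamma'$.

The Jack polynomials are joint eigenfunctions of triangular operators whose eigenvalues are the symmetric functions of the numbers $\lambda_i+(N-i)\gamma'$. These separate the $\lambda$'s unless $j\gamma'\in\mathbb Z$ for some $1\le j<N$. Since $N<p$, neither the coefficient nor Dyson's integral has a pole at our value of $\gamma'$. Finally, $q_N\ne0$ by the positivity of Dyson's integral. ∎

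### 4.2. Intersections with rays

For $i+j=N$, let $R_{i,j}$ be the locally finite cycle with $i$ points on $(-\infty,0)$ and $j$ points on $(1,\infty)$, with coefficients in the dual local system. Let $\iota_{i,j}$ denote the intersection number with $R_{i,j}$, and put

$$\mu_i(a)=\frac{\sin(\pi i\gamma)\,\sin(\pi(a+(i-1)\gamma))}{\sin(\pi\gamma)}.$$

**Proposition 4.2.** *A class in $H_N(X_N)$ is determined by the numbers $\iota_{i,j}$. For $i+j=N-1$ they satisfy*

$$\mu_{i+1}(a)\,\iota_{i+1,j}=\varepsilon_{i,j}\,\mu_{j+1}(b)\,\iota_{i,j+1} \tag{4.2}$$

*with constants $\varepsilon_{i,j}\neq0$. A class in $H_N(X_N^\times)$ is determined by $\iota_{N,0}$.*

*Proof.* The complement $\Omega$ of the two closed rays is an open disc. Stratify $X_N$ by the number $d$ of points in $\Omega$. Each stratum is a disjoint union of products of $\operatorname{Conf}_d(\Omega)$ with open cells of dimension $N-d$.

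For $d\geq1$, the space $\operatorname{Conf}_d(\Omega)$ has the homotopy type of a complex of dimension $d-1$. By Poincaré duality, the strata with $d\geq1$ have no locally finite homology in degrees at most $N$. So the $R_{i,j}$ span the locally finite homology in degree $N$. Poincaré duality now gives the first claim. The argument for $X_N^\times$ is the same, with one ray.

Consider the $(N+1)$-cell with $i$ points on the left ray, $j$ on the right ray, and one in $\Omega$. The free point can reach the left ray from above or from below, with any number $h\in\{0,\dots,i\}$ of points between it and $0$. Up to a unit, the coefficient of $R_{i+1,j}$ in the boundary is therefore

$$\sum_{h=0}^i\sin(\pi(a+2h\gamma))=\mu_{i+1}(a).$$

Likewise the coefficient of $R_{i,j+1}$ is a unit times $\mu_{j+1}(b)$. This gives (4.2). ∎

Under the hypotheses of Proposition 4.1(1), no coefficient in (4.2) vanishes. Hence

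$$\iota_{N,0}(u_N)\neq0,\qquad\iota_{0,N}(u_N)\neq0,\qquad\iota_{N,0}(q_N)\neq0. \tag{4.3}$$

We fix the normalization of $\iota=\iota_{N,0}$ as follows. Orient $R_{N,0}$ by numbering its points $x_1<\dots<x_N<0$. Use the branch of (4.1) with $\arg x_j=\arg(x_i-x_j)=\pi$ for $i<j$, and with $\arg(1-x_j)=0$. This is compatible with integer shifts.

### 4.3. The three-term relation

Let $q_m^0$, $q_m^1$ and $q_m^\infty$ be copies of $q_m$ placed very near $0$, $1$ and $\infty$. We form their products with cycles supported away from these points. The branch on a product is the one given by the operator product expansion. For a variable $x$ near $0$ we use $(1-x)^b\prod x_j^{2\gamma}(1-x/x_j)^{2\gamma}$, and near $\infty$ we use $x^b(1-1/x)^b\prod x^{2\gamma}(1-x_j/x)^{2\gamma}$. Near $1$ we proceed as near $0$.

**Proposition 4.3.** *Let $(r_1,r_2,r_3)$ be $p$-admissible, and suppose that $a\equiv(1-r_1)\gamma$ and $b\equiv(1-r_2)\gamma \bmod \mathbb Z$. Put $k=(r_1+r_2-r_3-1)/2$ and $K=k+r_3$. Then, in $H_K(X_K)$,*

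$$q^\infty_{r_3}\,u_k(a,b)=C\,u_{K-r_1}(a+2r_1\gamma,b)\,q^0_{r_1}+C'\,u_{K-r_2}(a,b+2r_2\gamma)\,q^1_{r_2} \tag{4.4}$$

*for some constants $C,C'$. If $r_1=r_3$, then*

$$C=e^{i\pi br_1}\,\frac{\iota(u_k(a,b))}{\iota(u_k(a+2r_1\gamma,b))}. \tag{4.5}$$

*Proof.* Admissibility gives

$$k<\min(r_1,r_2),\qquad \max(r_1,r_2)\le K<\min(p,\,r_1+r_2).$$

These inequalities imply the hypotheses of Proposition 4.1 for all three $u$'s. For example, $a+2r_1\gamma+j\gamma\equiv(1+r_1+j)\gamma$, and $1+r_1+j\le K<p$ for $j<K-r_1$. Also $a+b+2k\gamma\equiv(1-r_3)\gamma$, so $q^\infty_{r_3}$ is defined.

For $1\le i\le K$, the number $\mu_i(a)$ vanishes only at $i=r_1$, and $\mu_i(b)$ only at $i=r_2$. By (4.2), a class with $\iota_{K,0}=0$ has $\iota_{i,j}=0$ for $j<r_2$. A class with $\iota_{0,K}=0$ has $\iota_{i,j}=0$ for $i<r_1$. Since $K<r_1+r_2$, these two ranges cover all $(i,j)$. So $(\iota_{K,0},\iota_{0,K})$ is injective on $H_K(X_K)$.

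Call the two cycles on the right of (4.4) $A_0$ and $A_1$. The cycle $A_0$ has points near $0$, so $\iota_{0,K}(A_0)=0$. Likewise $\iota_{K,0}(A_1)=0$. Up to units, the intersection number of a product cycle with a ray chain is the product of those of its factors. By (4.3), $\iota_{K,0}(A_0)$ and $\iota_{0,K}(A_1)$ are nonzero. Thus $A_0,A_1$ is a basis, which proves (4.4).

To find $C$, we keep track of the units. The branch on $A_0$ agrees with our normalization of $\iota$. On the left of (4.4), each of the $r_3$ outer variables carries $(x-1)^b$ with argument $\pi$, in place of $(1-x)^b$. Therefore

$$\iota(q^\infty_{r_3}u_k)=(-1)^{kr_3}e^{i\pi br_3}\,\iota(q_{r_3})\,\iota(u_k),\qquad\iota(A_0)=(-1)^{(K-r_1)r_1}\,\iota(u_{K-r_1})\,\iota(q_{r_1}).$$

If $r_1=r_3$, then $K-r_1=k$, and the quotient is (4.5). ∎

## 5. The 3-point coefficients

Fix admissible labels, with $k,l$ as in Theorem 1.2, and abbreviate $(r_\nu,s_\nu)$ to $\nu$ in subscripts. For $v\in\pi_2$ and $w\in\pi_1$, define

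$$\mathcal V(v)w=\int_{u_k\times u_l}\prod_{i=1}^kY(e^{\alpha_+},x_i)\prod_{j=1}^lY(e^{\alpha_-},y_j)\;Y(v,1)w\;dx\,dy\ \in\overline\pi_3. \tag{5.1}$$

Each matrix element of the integrand is a product of (4.1) in $x$, its analogue in $y$, the factor $\prod(x_i-y_j)^{-2}$, and a regular function. The exponents in $x$ are $a\equiv(1-r_1)\gamma_+$ and $b\equiv(1-r_2)\gamma_+$, and similarly in $y$. So $u_k$ and $u_l$ exist, and the integral is defined by Proposition 3.1. It is a Virasoro block by Proposition 3.2.

The same formula makes sense on any $\pi_\beta$ for which $2\alpha_\pm\beta$ agree with $2\alpha_\pm\alpha_{r_1,s_1}$ modulo $\mathbb Z$. The next proposition holds on all of these.

### 5.1. BRST covariance

**Proposition 5.1.** *Let $\mathcal V'$ and $\mathcal V''$ be defined as in (5.1), using the two $u$'s on the right of (4.4) for the $x$-variables and the same $u_l$ for the $y$-variables. Then*

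$$Q^{r_3}\mathcal V(v)w=C\,\mathcal V'(v)\,Q^{r_1}w+C'\,\mathcal V''(Q^{r_2}v)\,w. \tag{5.2}$$

*Proof.* Take the integrand of (5.1) with $K$ variables $x_i$. Integrate it over the product of each side of (4.4) with $u_l$. The two results agree, since the integral depends only on the homology class.

We may place the cycles $q$ so near their punctures that they lie over sets disjoint from the other cycles. The operator product expansions then converge uniformly. By properties 3 and 4 of Proposition 3.1, the three integrals are the three terms of (5.2). ∎

**Proposition 5.2.** *The map $\mathcal V$ sends $Z_2\otimes Z_1$ into $\overline Z_3$, and it descends to a Virasoro block $\mathcal H_2\otimes\mathcal H_1\to\overline{\mathcal H}_3$.*

*Proof.* The first claim follows from (5.2). Projecting to $\overline{\mathcal H}_3$ gives a Virasoro block on $Z_1,Z_2,\mathcal H_3$.

Let $I$ be the maximal ideal of the universal Virasoro vertex algebra. Insert $u\in I$ as in (B3). The resulting meromorphic function vanishes near the third point, because $I$ annihilates $\mathcal H_3$. So it vanishes identically, and the block annihilates $IZ_1$ and $IZ_2$.

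Now $Z_\nu/IZ_\nu$ is an $\mathcal H_{1,1}$-module, hence a direct sum of modules from the Kac table. By (F1), the image of $B_\nu$ in it is zero. Thus $B_\nu\subseteq IZ_\nu$, and the block descends. ∎

### 5.2. Nonvanishing

**Proposition 5.3.** *The matrix element of $\mathcal V$ between the three lowest weight vectors is nonzero.*

*Proof.* First suppose that all $s_\nu=1$. The matrix element is then a phase times Selberg's integral,

$$\frac1{k!}\prod_{j=1}^k\frac{\Gamma(1-(r_1-j)\gamma_+)\,\Gamma(1-(r_2-j)\gamma_+)\,\Gamma(1+j\gamma_+)}{\Gamma(2-(r_3+k+1-j)\gamma_+)\,\Gamma(1+\gamma_+)}.$$

The integers $r_1-j$, $r_2-j$ and $r_3+k+1-j$ lie between $1$ and $p-1$. So this is finite and nonzero. The case in which all $r_\nu=1$ is the same.

In general, place charges $\alpha_{r_\nu,1}$ at points $z_\nu$ and charges $\alpha_{1,s_\nu}$ at points $w_\nu$, for $\nu=1,2$. Integrate the $x$'s over the copy of $u_k$ attached to $z_1,z_2$, and the $y$'s over the copy of $u_l$ attached to $w_1,w_2$. The resulting Coulomb gas integral has the form

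$$f(z,w)=\prod_{\nu,\nu'}(z_\nu-w_{\nu'})^{-(r_\nu-1)(s_{\nu'}-1)/2}\;J(z,w). \tag{5.3}$$

In the integrand of $J$, the $x$'s interact with the $w$'s only through the polynomials $(x_i-w_\nu)^{s_\nu-1}$. The $y$'s interact with the $z$'s only through $(y_j-z_\nu)^{r_\nu-1}$. Apply Proposition 3.1 with $U=\{x_i\neq z_\nu,\ y_j\neq w_\nu\}$. It shows that $J$ continues holomorphically to the universal cover of $\{z_1\ne z_2\}\times\{w_1\neq w_2\}$, including the points where some $z_\nu=w_{\nu'}$. At $z=w=(0,1)$, its value is a phase times the matrix element that we want.

When the $z$'s are far from the $w$'s, the two cycles lie over disjoint discs. Then $f$ is obtained by composing the maps (5.1) for the three admissible triples

$$\big((r_1,1),(r_2,1),(r_3,1)\big),\quad\big((1,s_1),(1,s_2),(1,s_3)\big),\quad\big((r_3,1),(1,s_3),(r_3,s_3)\big),$$

the last of which has no screening charges. By Proposition 5.2 and (B2), $f$ is the primary component of a flat conformal block of the minimal model. It is nonzero, since its leading coefficient is a product of two of the Selberg integrals above.

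Continue $f$ to the region where each $w_\nu$ is close to $z_\nu$. The fusion product of $\mathcal H_{r,1}$ and $\mathcal H_{1,s}$ is the single module $\mathcal H_{r,s}$. By (B2), $f$ is therefore a nonzero multiple of the one block obtained by sewing with intermediate modules $\mathcal H_1$ and $\mathcal H_2$.

A nonzero 3-point block of irreducible modules is nonzero on the lowest weight vectors. So $f$ has a nonzero coefficient of $\prod_\nu(z_\nu-w_\nu)^{e_\nu}$, where

$$e_\nu=h_{r_\nu,s_\nu}-h_{r_\nu,1}-h_{1,s_\nu}=-(r_\nu-1)(s_\nu-1)/2 .$$

Comparing with (5.3) gives $J(z,z)\neq0$. ∎

Propositions 5.2 and 5.3, together with Wang's fusion rules, prove Theorem 1.2.

## 6. Sewing

### 6.1. Handles

Suppose that $\big((\rho,\sigma),(r,s),(\rho,\sigma)\big)$ is admissible. Then $r$ and $s$ are odd. The even and odd parts of the complex (F1) for $(\rho,\sigma)$ are the simple $V_\Lambda$-modules

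$$\mathcal C^0=\bigoplus_{i\in\mathbb Z}\pi_{\rho+2ip,\sigma},\qquad\mathcal C^1=\bigoplus_{i\in\mathbb Z}\pi_{-\rho+2ip,\sigma}.$$

Put $k=(r-1)/2$, $l=(s-1)/2$ and $b=2\alpha_+\alpha_{r,s}$. For $v\in\pi_{r,s}$, define $\mathcal V_0(v)$ on $\mathcal C^0$ and $\mathcal V_1(v)$ on $\mathcal C^1$ by (5.1). For the $x$-variables use $u_k((1-\rho)\gamma_+,b)$ and $u_k((1+\rho)\gamma_+,b)$, respectively. For the $y$-variables use the same $u_l$ in both. The total inserted charge is zero, so these operators preserve each Fock summand.

The numbers $2p\alpha_+\beta$ for the inserted charges $\beta=\alpha_+,\alpha_-,\alpha_{r,s}$ are

$$2p',\qquad -2p,\qquad pb=(1-r)p'+(s-1)p .$$

All three are even. Hence the integrands of $\mathcal V_0$ and $\mathcal V_1$ are blocks of $V_\Lambda$, with no additional signs.

**Proposition 6.1.** *There is a constant $C_0\neq0$ such that, for every $v\in Z_{r,s}$,*

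$$\Theta(v):=\operatorname{Tr}_{\mathcal C^0}\big(\mathcal V_0(v)t^{L_0}\big)-C_0\operatorname{Tr}_{\mathcal C^1}\big(\mathcal V_1(v)t^{L_0}\big)=\operatorname{Tr}_{\mathcal H_{\rho,\sigma}}\big(\mathcal V(v)t^{L_0}\big).$$

*On the right, $\mathcal V$ is the block of Theorem 1.2. In particular, the coefficients of $\Theta$, regarded as vectors in the dual of $\pi_{r,s}$, lie in $\overline Z_{p-r,p'-s}$.*

*Proof.* Apply Proposition 5.1 to the triples $(\rho,r,\rho)$ and $(p-\rho,r,p-\rho)$, both of which are $p$-admissible. Since $Q^rv=0$, we get

$$Q^\rho\,\mathcal V_0(v)=C_0\,\mathcal V_1(v)\,Q^\rho,\qquad Q^{p-\rho}\,\mathcal V_1(v)=C_1\,\mathcal V_0(v)\,Q^{p-\rho}.$$

The constants are the same on all summands, because $a$ changes only by integers. In the product $C_0C_1$, the intersection numbers in (4.5) cancel. What remains is

$$C_0C_1=e^{i\pi b\rho}e^{i\pi b(p-\rho)}=e^{i\pi pb}=1 .$$

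So $(\mathcal V_0(v),C_0\mathcal V_1(v))$ is a chain map.

Each $L_0$-eigenspace of the complex is finite-dimensional. Applying the Hopf trace formula to each of them, and using (F1), gives the identity. By Proposition 5.2, $\Theta$ vanishes on $B_{r,s}$. The last claim then follows from (F2). ∎

### 6.2. Proof of Theorem 1.1

*The graph.* Take a rooted binary tree whose root is $z_1$ and which has $n-1+g$ leaves. Of these, $n-1$ are the points $z_2,\dots,z_n$. Each of the other $g$ ends at a vertex carrying a loop, which we call a handle. Let $\mathtt T$ be a labeling of the internal edges by simple modules, allowed by the fusion rules.

We choose representatives as follows. On each loop, choose either representative $(\rho,\sigma)$. The edge leaving that handle then has a unique representative $(r,s)$ as in §6.1, and we regard it as a leaf with label $(p-r,p'-s)$. Now proceed toward the root. At each vertex, exactly one representative of the outgoing module makes the triple admissible.

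Suppose that the label arriving at the root is $(p-r_1,p'-s_1)$. A handle contributes $(r-1)/2$ variables $x_i$, and a vertex of the tree contributes the number in Theorem 1.2. The contributions of the internal edges telescope, and the total is the number $k$ in (1.1). Likewise the total number of $y_j$ is $l$. In particular, both are nonnegative integers.

Changing the representative at $z_1$ changes $(k,l)$ by $(p/2,p'/2)$ modulo $\mathbb Z^2$, and this is nonzero. So the hypothesis $k,l\in\mathbb Z$ forces the arriving label to be $(p-r_1,p'-s_1)$. Together with (B2), this also proves the remark following the theorem.

*The cycles.* Suppose first that $\Sigma$ is sewn along this graph with small parameters. On each three-punctured sphere, take the cycle $u\times u$ used in §5 or §6.1, with its lattice block as coefficient. These cycles are compact, so they lie over disjoint subsets of $\Sigma^\circ$.

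For $\epsilon\in\{0,1\}^g$, put the module $\mathcal C^{\epsilon_m}$ on the $m$th loop. Sew the lattice blocks by (B2), and take the product of the cycles. Sewing is multilinear, so the result is a cycle $\Gamma_{\mathtt T,\epsilon}\in H_{k+l}(U;\mathcal M)$. Define

$$\Gamma_{\mathtt T}=\sum_{\epsilon\in\{0,1\}^g}\ \prod_{m=1}^g\big(-C_0^{(m)}\big)^{\epsilon_m}\;\Gamma_{\mathtt T,\epsilon},$$

where $C_0^{(m)}$ is the constant of Proposition 6.1 for the $m$th handle.

*The integrals.* By (B2) and properties 3 and 4 of Proposition 3.1, we may integrate the sewing series term by term and sphere by sphere. By conservation of charge, only one Fock summand contributes on each edge of the tree.

So $\int_{\Gamma_{\mathtt T}}\omega(v)$ is computed by the following rule. Feed the vectors $v_2,\dots,v_n$ and the $g$ vectors $\Theta$ into the leaves, apply the maps (5.1) along the tree, and pair the output with $v_1$.

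If every $v_\nu$ lies in $Z_{r_\nu,s_\nu}$, then every input is closed, by Proposition 6.1. By Proposition 5.2, every intermediate vector is closed, and its class depends only on the classes of the inputs. By (F2), so does the final pairing. The integral is therefore the block of the minimal model sewn from the 3-point blocks of Theorem 1.2. All of these are nonzero, so by (B2) the integrals form a basis of $\mathrm{CB}$ as $\mathtt T$ varies.

*Arbitrary surfaces.* Join any marked surface to the sewing region by a path in Teichmüller space, and transport the cycles along it. By Proposition 3.2, their integrals satisfy the connection equation, with a common scalar term. The parallel transports of our basis of $\mathrm{CB}$, pulled back to $\bigotimes Z_{r_\nu,s_\nu}$, satisfy the same equation.

A holomorphic solution is determined by its value at one point, since the equation gives all of its derivatives. So the two families agree along the whole path. ∎

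*Proof of Corollary 1.1.1.* Let $H\subseteq H_{k+l}(U;\mathcal M)$ be the span of the transports of the $\Gamma_{\mathtt T}$ around all loops in moduli space. It is invariant under the mapping class group. By Theorem 1.1, integration is an equivariant surjection from $H$ onto $\mathrm{CB}$. ∎

## Appendix A. The $k=l=1$ case

We compute the simplest mixed integral, to show that Proposition 3.1 gives the value predicted by Dotsenko and Fateev. Put charges $\beta_1,\beta_2$ at $0,1$, and let

$$E=x^a(1-x)^b\,y^{a'}(1-y)^{b'},\qquad (a,b)=2\alpha_+(\beta_1,\beta_2),\qquad(a',b')=2\alpha_-(\beta_1,\beta_2),$$

with none of the four exponents an integer. Since there is only one pair, we may take $\xi=(x-y)\nabla$ without a cutoff. Then (3.2) gives

$$\omega^\xi=\frac1{\alpha_0}\Big[\frac{\beta_1}{xy}+\frac{\beta_2}{(1-x)(1-y)}\Big]E\,dx\,dy .$$

Each term integrates to a product of two beta functions. Using $aa'=-4\beta_1^2$ and $bb'=-4\beta_2^2$, we find

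$$\int_{u_1\times u_1}\frac{E\,dx\,dy}{(x-y)^2}=\frac{1}{\gamma_+(1-\gamma_+)}\cdot\frac{\Gamma(1+a)\,\Gamma(1+b)\,\Gamma(a')\,\Gamma(b')}{\Gamma(a+b)\,\Gamma(1+a'+b')} .$$

This is the formula of [DF85, Appendix A] for one charge of each kind, in the form recorded in [Sus24, §1].

For the triple $(2,2),(2,2),(1,1)$, the exponents are $a=b=1-\gamma_+$ and $a'=b'=1-\gamma_-$. The value is finite and nonzero whenever $p,p'\geq3$, as Proposition 5.3 requires.
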